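\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Non-confocal mirrors and double reflection nets]{Non-confocal mirrors, double reflection nets, and rigidity of the six-pointed star}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Six-pointed star theorem is extended from three confocal quadrics to twelve different quadrics which are not confocal. The corresponding double reflection nets are constructed on lattices of any dimension. It is then shown where confocality cannot be dispensed with. Among all $C^1$ mirrors, the configuration closes for arbitrary initial hyperplanes in exactly two cases: the mirrors are three confocal quadrics, or they are twelve points of a special configuration. This classifies the associated local Yang-Baxter maps.
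\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Jacobi and Chasles, confocal quadrics have been the main geometric source of integrable geodesic flows and billiards. Their place in discrete differential geometry \cite{BS} was found by Dragovi\'c and Radnovi\'c \cite{DR12}. Reflections in three confocal quadrics close up into a cube of eight lines, the six-pointed star of \cite{DR08}. Such cubes assemble into line congruences on $\mathbf Z^m$, called double reflection nets. The tangent hyperplanes obey a Yang-Baxter map, which extends the one given by Adler, Bobenko and Suris \cite{ABS} for a pencil of conics.

The later developments known to us, such as \cite{Rad,Sur}, keep all mirrors in one confocal family. In the converse direction, Glutsyuk \cite{Glu} proved that commuting nested convex billiards in space forms are confocal; there the reflection law is prescribed by the metric. The classification in \cite{ABS} concerns maps which are algebraic by assumption.

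The aim of this paper is to determine how much of the theory depends on confocality. We prove that the Six-pointed star theorem and the double reflection nets do not need it, while the Yang-Baxter property essentially does.

Section \ref{sec:def} fixes the notation. In Section \ref{sec:nets}, we construct nets whose mirrors depend on two sequences of parameters in each lattice direction (Theorem \ref{th:net}). In Section \ref{sec:star}, we deduce the Six-pointed star theorem for the twelve quadrics
$$\langle(E-\lambda_f)(E-\lambda_g)x,x\rangle=0,$$
where one number $\lambda_f$ is attached to each face of the cube (Theorem \ref{th:star}). The confocal theorem is the case when opposite faces carry equal numbers. In Section \ref{sec:cons}, we state the classification of all $C^1$ mirrors for which the configuration closes for arbitrary triples of tangent hyperplanes (Theorem \ref{th:class}). It is proved for the plane in Section \ref{sec:plane} and for all dimensions in Section \ref{sec:high}. Section \ref{sec:yb} applies it to lattices and Yang-Baxter maps.

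Both parts rely on classical ideas. The first uses Moser's spectral curve of a line \cite{Mos} and shifts by divisors on it, as in B\"acklund transformations \cite{KV} and in Desargues maps on root lattices \cite{Dol}. The second uses the converse of the Reiss relation \cite{Gri,Wood}. The arguments we need are given in full.

\section{Mirrors, stars, and nets}\label{sec:def}

Denote the faces of a cube by $a,a',b,b',c,c'$, where $f'$ is opposite to $f$. An edge is a pair $fg$ of adjacent faces, and a vertex is a triple of pairwise adjacent faces. Thus $ab,ab',a'b,a'b'$ are parallel edges.

\begin{definition}
Let a quadric $\Q_e\subset\mathbf P^d$, $d\ge2$, be assigned to each edge $e$ of $\mathbf Z^m$. A \emph{double reflection net with mirrors $\Q_e$} consists of a line for each vertex and a point $F_e\in\Q_e$ for each edge, such that:
\begin{enumerate}
\item $F_e$ lies on the lines at both ends of $e$;
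\item for each elementary quadrilateral, the four hyperplanes tangent to the $\Q_e$ at the $F_e$ belong to a pencil.
\end{enumerate}
Such a net on a single cube is a \emph{six-pointed star}.
\end{definition}

The nets of \cite{DR12} have these properties, with confocal mirrors that depend only on the direction of $e$.

Let $V=\mathbf C^{d+1}$ carry a non-degenerate symmetric bilinear form $\langle\,,\rangle$ and a self-adjoint operator $E$. For a rational function $w(z)$ without zeros or poles on the spectrum of $E$, put
$$\Q[w]\ :\ \langle w(E)x,x\rangle=0.$$
Its tangent hyperplane at $x$ is orthogonal to $w(E)x$. The quadrics $\Q[w/(z-\lambda)]$ have duals $(E-\lambda)w(E)^{-1}$, so they form a confocal family $\mathcal C_w$. Every confocal family with a non-degenerate member is $\mathcal C_1$ for a suitable form and a suitable $E$.

\section{Divisors and double reflection nets}\label{sec:nets}

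Fix a line $\ell$, given by a two-dimensional subspace $X\subset V$, and put
$$G_z(u,v)=\langle(z-E)^{-1}u,v\rangle,\qquad \Delta(z)=\det(G_z|_X).$$
The zeros of $\Delta$ are the parameters of the caustics of $\ell$. We assume that \emph{$\Delta$ is not a square in $\mathbf C(z)$}. Equivalently, $G_z(\eta(z),\eta(z))\not\equiv0$ for every non-zero rational function $\eta$ with values in $X$. If $E$ has a simple eigenvalue, this holds for a general line, since $\Delta$ has a simple pole there.

A \emph{marked point} $P$ is a number $\lambda_P$ outside the spectrum, with $\Delta(\lambda_P)\ne0$, together with one of the two points where $\ell$ meets $\Q[1/(z-\lambda_P)]$. The other point gives the marked point $\bar P$. Near $\lambda_P$, choose a holomorphic vector $\eps_P(z)\in X$ with $G_z(\eps_P,\eps_P)=0$ which represents $P$ at $z=\lambda_P$.

A \emph{divisor} is a finite sum $\dd=\sum\dd(P)P$ with integer coefficients. Put
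$$w_\dd(z)=\prod_P(z-\lambda_P)^{\dd(P)}.$$
Let $L_k(\dd)$ be the space of rational functions $\eta$ with values in $X$ which are $O(z^k)$ at infinity, have finite poles only at numbers $\lambda_P$, and satisfy
$$\operatorname{ord}_{\lambda_P}G_z(\eta(z),\eps_P(z))\ge-\dd(P)\quad\text{for all }P.$$
Note that $(z-\lambda_P)L_k(\dd)=L_{k+1}(\dd-P-\bar P)$. For $\eta=\sum r_i(z)u_i$ with $u_i\in X$, we write $\eta(E)=\sum r_i(E)u_i\in V$.

\begin{lemma}\label{lem:key}
If $\deg\dd\le0$ and $\eta,\zeta\in L_0(\dd)$, then
\begin{equation}\label{eq:key}
w_\dd(z)\,G_z(\eta(z),\zeta(z))=\langle w_\dd(E)(z-E)^{-1}\eta(E),\zeta(E)\rangle.
\end{equation}
The map $\eta\mapsto\eta(E)$ is injective on $L_0(\dd)$. If $\deg\dd=-1$, then $\eta(E)\in\Q[w_\dd]$.
\end{lemma}

\begin{proof}
Near $\lambda_P$ we have
$$G_z(\eta,\zeta)=\frac{G_z(\eta,\eps_P)G_z(\zeta,\eps_{\bar P})+G_z(\eta,\eps_{\bar P})G_z(\zeta,\eps_P)}{G_z(\eps_P,\eps_{\bar P})},$$
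with a non-vanishing denominator. Hence both sides of \eqref{eq:key} have poles only on the spectrum. Their difference is a sum of terms $\langle(h(z)-h(E))(z-E)^{-1}u,v\rangle$ with $h$ holomorphic near the spectrum, so it has no poles there either. Both sides vanish at infinity, and \eqref{eq:key} follows.

If $\eta(E)=0$, then $G_z(\eta,\eta)\equiv0$, so $\eta=0$. If $\deg\dd=-1$, the left-hand side is $O(z^{-2})$. The coefficient of $z^{-1}$ on the right then gives $\langle w_\dd(E)\eta(E),\eta(E)\rangle=0$.
\end{proof}

A divisor $\dd$ of degree $0$ is \emph{regular} if $L_{-1}(\dd)=0$. The zero divisor is regular, and $L_0(0)=X$.

\begin{lemma}\label{lem:dim}
Let $\dd$ be regular. Then:
\begin{enumerate}
\item $\dim L_0(\dd)=2$, and $w_\dd\det(\eta,\zeta)$ is a non-zero constant for a basis $\eta,\zeta$;
\item $\dim L_0(\dd-P)=1$ for each $P$;
\item $\dim L_1(\dd-P-P')=2$ if $\lambda_P\ne\lambda_{P'}$;
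\item for each $P$, the divisor $\dd-P+R$ is regular for all but finitely many $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\eta=\xi/h$, where $h$ is a polynomial of degree $N$ vanishing to high order on the support of $\dd$. The polynomial $\xi$ has $2N+2$ coefficients, subject to $2N$ linear conditions, so $\dim L_0(\dd)\ge2$. By regularity, the value at infinity embeds $L_0(\dd)$ in $X$. Thus the dimension is $2$. The function $w_\dd\det(\eta,\zeta)$ has no finite poles and has a finite non-zero value at infinity. This proves (1).

By (1), the holomorphic matrix with rows
$$(z-\lambda_P)^{\dd(S)}\bigl(G_z(\eta,\eps_S),G_z(\zeta,\eps_S)\bigr),\qquad S=P,\bar P,$$
is invertible at $\lambda_P$. So subtracting $P$ imposes a non-trivial linear condition, which gives (2). On $L_1(\dd)=L_0(\dd)\oplus zL_0(\dd)$, such conditions at two different values of $z$ are independent, which gives (3).

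Let $\eta$ span $L_0(\dd-P)$. If $\dd-P+R$ is not regular, multiplication by $z-\lambda_R$ shows that $L_0(\dd-P-\bar R)\ne0$. This space is then spanned by $\eta$. Hence $\lambda_R$ is a zero of the non-zero rational function $w_{\dd-P}G_z(\eta,\eta)$, which proves (4).
\end{proof}

Now take numbers $\lambda^i_k,\mu^i_k$ outside the spectrum, for $1\le i\le m$ and $k\in\mathbf Z$, with $\lambda^i_k\ne\lambda^j_l$ when $i\ne j$. Define
$$w_{\mathbf 0}=1,\qquad w_{\n+\e_i}=w_\n\,\frac{z-\mu^i_{n_i}}{z-\lambda^i_{n_i}},$$
and assign to the edge $(\n,\n+\e_i)$ the mirror
\begin{equation}\label{eq:mirror}
\Q\left[\frac{w_\n}{z-\lambda^i_{n_i}}\right]=\Q\left[\frac{w_{\n+\e_i}}{z-\mu^i_{n_i}}\right].
\end{equation}
Each vertex has its own confocal family $\mathcal C_{w_\n}$, and each mirror belongs to the families at both ends of its edge. The mirrors do not depend on $\ell$.

Choose marked points $P^i_k$ over $\lambda^i_k$ and $R^i_k$ over $\mu^i_k$, and define
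$$\dd_{\mathbf 0}=0,\qquad \dd_{\n+\e_i}=\dd_\n-P^i_{n_i}+R^i_{n_i}.$$

\begin{theorem}\label{th:net}
If the divisors $\dd_\n$ are regular, then the lines
$$\varphi(\n)=\{\eta(E):\eta\in L_0(\dd_\n)\}$$
form a double reflection net with mirrors \eqref{eq:mirror}. We have $\varphi(\mathbf 0)=\ell$, and the point on the edge $(\mathbf 0,\e_i)$ is $P^i_0$. The caustics of $\varphi(\n)$ in $\mathcal C_{w_\n}$ have the same parameters as those of $\ell$ in $\mathcal C_1$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:key} and \ref{lem:dim}, $\varphi(\n)$ is a line. To the edge $(\n,\n+\e_i)$ we attach the divisor
$$\mathfrak c=\dd_\n-P^i_{n_i}=\dd_{\n+\e_i}-R^i_{n_i}.$$
The space $L_0(\mathfrak c)$ is one-dimensional and lies in both $L_0(\dd_\n)$ and $L_0(\dd_{\n+\e_i})$. So it gives a common point of the two lines. By Lemma \ref{lem:key}, this point lies on $\Q[w_{\mathfrak c}]$, which is the mirror \eqref{eq:mirror}. For $\n=\mathbf 0$, the space $L_0(-P)$ is spanned by the constant vector $\eps_P(\lambda_P)$, so the point is $P^i_0$.

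Consider the quadrilateral at $\n$ with directions $i,j$, and put $\mathfrak e=\dd_\n-P^i_{n_i}-P^j_{n_j}$. The divisors of its edges are $\mathfrak e+S$, where $S$ is one of $P^i_{n_i},P^j_{n_j},R^i_{n_i},R^j_{n_j}$. If $\eta_S$ spans $L_0(\mathfrak e+S)$, the tangent hyperplane is orthogonal to
$$w_{\mathfrak e}(E)(E-\lambda_S)\eta_S(E).$$
All four functions $(z-\lambda_S)\eta_S$ lie in the two-dimensional space $L_1(\mathfrak e)$. Hence the four hyperplanes belong to a pencil.

Finally, by \eqref{eq:key}, the Gram determinant of $w_\n(E)(z-E)^{-1}$ on $\varphi(\n)$ is $w_\n^2\det(\eta,\zeta)^2\Delta$. This is a non-zero constant multiple of $\Delta$.
\end{proof}

\begin{remark}\label{rem:gen}
The proof applies to any box in the lattice. On a finite box, regularity is a Zariski open condition. It holds for general data: choose the parameters one after another and use Lemma \ref{lem:dim}(4). Real data give a real net.
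\end{remark}

\begin{example}\label{ex:billiard}
Let $R=\bar P$, $\lambda=\lambda_P$, $\eps=\eps_P(\lambda)$ and $\nu=(\lambda-E)^{-1}\eps$. The space $L_0(\bar P-P)$ consists of the functions $\eta=u+t\eps/(z-\lambda)$, $u\in X$, with $t\langle\nu,\nu\rangle=2\langle\nu,u\rangle$. Thus
$$\eta(E)=u-2\frac{\langle\nu,u\rangle}{\langle\nu,\nu\rangle}\,\nu,$$
which is the billiard reflection at $P$. By \eqref{eq:key}, the construction can be restarted at any regular vertex. So constant sequences $P^i_k=P^i$, $R^i_k=\bar P^i$ give the nets of \cite{DR12}.
\end{example}

\begin{example}
Let $\lambda=\lambda_P$ differ from $\mu=\lambda_R$. The new line joins $P$ to $(E-\lambda)(E-\mu)^{-1}\bar R$. The map $J=((E-\mu)(E-\lambda)^{-1})^{1/2}$ is Ivory's correspondence between two confocal quadrics, and it takes this line to the chord joining $JP$ and $J^{-1}\bar R$. Up to $J$, one step is therefore the exchange of the two chords in Ivory's theorem; see \cite{IT}.
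\end{example}

\section{Six-pointed star theorem for twelve quadrics}\label{sec:star}

Attach a number $\lambda_f$ to each face of the cube, and to each edge the quadric
$$\Q_{fg}\ :\ \langle(E-\lambda_f)(E-\lambda_g)x,x\rangle=0.$$

\begin{theorem}\label{th:star}
Suppose that $E$ has a simple eigenvalue and that the six numbers are general. Let a general line meet $\Q_{bc},\Q_{ca},\Q_{ab}$ at three chosen points. Then the tangent hyperplanes at these points extend to a six-pointed star with mirrors $\Q_{fg}$. That is, there are twelve hyperplanes, one tangent to each $\Q_{fg}$, such that the four on each face belong to a pencil and the three touching points at each vertex are collinear.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:net} and Remark \ref{rem:gen} on $\{0,1\}^3$ to the bilinear form
$$\langle(E-\lambda_a)(E-\lambda_b)(E-\lambda_c)\,\cdot\,,\cdot\,\rangle,$$
with $(\lambda^i_0,\mu^i_0)$ equal to $(\lambda_a,\lambda_{a'})$, $(\lambda_b,\lambda_{b'})$, $(\lambda_c,\lambda_{c'})$ for $i=1,2,3$. The mirrors \eqref{eq:mirror} are then the $\Q_{fg}$.
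\end{proof}

\begin{remark}
For $\lambda_{f'}=\lambda_f$, the mirrors are three arbitrary non-degenerate members of a confocal family. With $R=\bar P$, the construction then gives the stars of \cite[Theorems 4.1 and 4.2]{DR12}, by Example \ref{ex:billiard}.

If the six numbers are distinct and $E$ has at least three distinct eigenvalues, the twelve quadrics are distinct. The mirrors around a face are then not confocal: the duals of $\Q_{ab},\Q_{ab'},\Q_{ac}$ are linearly independent, by the Cauchy determinant.
\end{remark}

\begin{example}\label{ex:simson}
In the Euclidean plane, an operator with two eigenvalues gives concentric circles $\Q_{fg}$ of radii $\rho_f\rho_g$, for six arbitrary numbers $\rho_f>0$. For $t>\max\rho_f$ and any $\vartheta$, take the six points with polar coordinates
$$\bigl(t\rho_f,\ \vartheta\pm\arccos(\rho_f/t)\bigr).$$
They lie on a circle through the origin, and the line joining the points $f$ and $g$ touches $\Q_{fg}$. The collinearity of the touching points at each vertex is the Wallace-Simson theorem.
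\end{example}

\section{3D-consistent mirrors}\label{sec:cons}

For confocal mirrors, the pencils close up for all triples of tangent hyperplanes, whether or not the touching points are collinear \cite[Lemma 6.1]{DR12}. We now find all mirrors with this stronger property.

From here on we work in the dual space, again denoted by $\mathbf P^d$. A mirror is replaced by the hypersurface of its tangent hyperplanes, and a pencil becomes a line. The field is $\mathbf R$, with $C^1$ hypersurfaces, or $\mathbf C$, with holomorphic ones.

A \emph{configuration} consists of six coplanar lines $a,\dots,c'$, no three concurrent, and the twelve points $p_{fg}=f\cap g$. It is an elementary cube of a Darboux net \cite{Sch}. Let $H_{fg}$ be a germ of a hypersurface at $p_{fg}$, transversal to $f$ and $g$.

Take nearby points on the three germs at one vertex, and join them by three lines. These lines meet six further germs in six points. The six points determine the remaining three lines, whose intersections are the last three points.

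\begin{definition}
The twelve germs are \emph{3D-consistent} if, for all nearby initial triples, the last three points lie on their germs.
\end{definition}

In that case, the nearby configurations with $p_{fg}\in H_{fg}$ form a $C^1$ manifold $M$ of dimension $3(d-1)$. The same construction recovers the configuration from the triple at any other vertex. So the projection of $M$ to that triple has a $C^1$ left inverse, and it is a local diffeomorphism. In particular, the definition does not depend on the vertex.

\begin{theorem}\label{th:class}
Let $d\ge2$. The germs $H_{fg}$ are 3D-consistent if and only if one of the following holds.
\begin{itemize}
\item[(Q)] There are three linearly dependent non-zero quadratic forms $Q_1,Q_2,Q_3$ which vanish on the four germs parallel to $bc$, to $ca$, and to $ab$, respectively.
\item[(L)] There are six linear forms $h_f$ such that each $H_{fg}$ is a germ of the hyperplane $h_f=h_g$.
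\end{itemize}
\end{theorem}

In the original space, (Q) says that the mirrors are three confocal quadrics, possibly degenerate. In case (L) the mirrors are the twelve points $h_f-h_g$. They are collinear at each vertex, so they are the focal points of a cube of a line congruence. For general $h_f$, case (L) is not contained in case (Q).

\begin{proof}[Proof of sufficiency]
Take a nearby triple at the vertex $abc$, spanning a plane $\Pi$, and perform the construction.

In case (L), let $\omega$ be the linear form on $\Pi$ which equals $h_f=h_g$ at each initial point $p_{fg}$. Then $h_f=\omega$ on $f$ for $f=a,b,c$. Hence $h_{a'}=\omega$ at $p_{a'b}$ and $p_{a'c}$, and so on the line $a'$. The same holds for $b'$ and $c'$. Therefore $h_{a'}=h_{b'}$ at $a'\cap b'$, and similarly at the other two points.

In case (Q) we adapt the proof of \cite[Theorem 5]{ABS}. If $Q_3$ vanished on the line $a$, transversality would make $p_{ab'}$ a singular point of $Q_3$. Then $Q_3$ would vanish on the cone over $H_{ab}$ with this vertex, which has interior points. So $Q_3|_a$ has the two simple zeros $p_{ab},p_{ab'}$, and similarly in the other cases. In particular, no two $Q_i$ are proportional, and we may assume $Q_1+Q_2+Q_3=0$.

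The forms $0$ on $a$, $Q_3$ on $b$, and $-Q_2$ on $c$ agree at the three initial points. So they are restrictions of one quadratic form $A$ on $\Pi$. It vanishes on $a$ and at $p_{a'b},p_{a'c}$, hence it defines $a\cup a'$. Likewise $B=A-Q_3$ defines $b\cup b'$, and $C=A+Q_2$ defines $c\cup c'$. Thus $Q_3=A-B$ vanishes at $a'\cap b'$, and similarly for $Q_1$ and $Q_2$.
\end{proof}

\section{Necessity in the plane}\label{sec:plane}

Let $d=2$, let the curves $H_{fg}$ be 3D-consistent, and let $M$ be connected. A line and a linear form defining it are denoted by the same letter. Put
$$A=aa',\quad B=bb',\quad C=cc',\qquad O_f=f\cap f'.$$
Let $T_{fg}$ be the tangent to $H_{fg}$ at $p_{fg}$. Let $\theta_{fg}$ be the differential of a parameter on $H_{fg}$, regarded as a $1$-form on $M$. The three forms at any vertex are independent. This has a consequence that we use repeatedly:
\begin{equation}\label{eq:tri}
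\text{if }\ \psi_f-\psi_g\ \text{ is a multiple of }\theta_{fg}\text{ for all edges, then all }\psi_f\text{ coincide.}
\end{equation}
Indeed, the three differences at a vertex sum to zero.

\subsection{Infinitesimal motions}

For a tangent vector of $M$, write $\delta f$ for the variation of the form $f$.

\begin{lemma}\label{lem:types}
At each point of $M$, there are non-zero numbers $\sigma_f$ for which one of the following holds.
\begin{itemize}
\item[(I)] The tangent space is identified with the space of linear forms $\omega$, so that $\delta f=\sigma_f\,\omega$ on each line $f$.
\item[(II)] The points $O_a,O_b,O_c$ are not collinear, and the tangent space is identified with the space of quadratic forms $q$ vanishing at them, so that $\delta f=\sigma_f\,q/f'$ on each line $f$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta f(p)=-f(\delta p)$ at $p=p_{fg}$, the functional $\delta f(p_{fg})$ is a non-zero multiple of $\theta_{fg}$. So $p\mapsto\delta f(p)$ embeds each line $f$ projectively in $\mathbf P(T^*M)$, and takes $p_{fg}$ to $\theta_{fg}$. The images form a second configuration. No three of its lines are concurrent, since the four points on each line are distinct and the three forms at each vertex are independent. On each line, the four points have the same cross-ratio in both configurations.

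We count the configurations with given cross-ratios. Take $a,b,c$ as coordinates, and let $(m_{ij})$ be the matrix of $a',b',c'$, normalized by $m_{ii}=1$. All its entries are non-zero. Put
$$\pi=m_{12}m_{23}m_{31},\qquad \pi'=m_{13}m_{32}m_{21}.$$
The cross-ratios on $a,b,c$ determine the products $m_{ij}m_{ji}$, and hence $\pi\pi'$. The cross-ratio on $a'$ is
$$\frac{\det(m_{ij})}{(1-m_{12}m_{21})(1-m_{13}m_{31})},$$
so it determines $\pi+\pi'$. The products $m_{ij}m_{ji}$ and $\pi$ determine the matrix up to diagonal conjugation. Thus there are at most two configurations, up to projective equivalence. The determinant of $O_a,O_b,O_c$ is $\pm(\pi-\pi')$, so there is only one if these points are collinear.

If they are not collinear, apply the quadratic transformation given by the conics through them. On $f$ it is the projective map $p\mapsto(q\mapsto q(p)/f'(p))$. So it gives a configuration with the same cross-ratios. This one is not equivalent to the original. Otherwise the transformation would agree with a single projective map on both $a$ and $a'$, whereas it takes $O_a$ to different points along these lines.

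Hence the configuration in $\mathbf P(T^*M)$ is equivalent either to the original one or to its quadratic transform. On each line, the equivalence matches the two projective embeddings at four points, so they differ by a factor $\sigma_f$. Transposing gives (I) or (II).
\end{proof}

At $p=p_{fg}$, the form $f/\delta f(p)-g/\delta g(p)$ vanishes on $\delta p$. Therefore
\begin{equation}\label{eq:tan}
T_{fg}=\frac f{\sigma_f}-\frac g{\sigma_g}\ \text{ in type (I)},\qquad
T_{fg}=\frac{f'(p)}{\sigma_f}f-\frac{g'(p)}{\sigma_g}g\ \text{ in type (II)}.
\end{equation}
In type (I), the tangents $T_{ab},T_{bc},T_{ca}$ are concurrent. In type (II), their determinant is a non-zero multiple of $\pi-\pi'$. So type (II) is an open condition.

On an open set of constant type, the curves are $C^\infty$. Indeed, eliminating the $\sigma_f$ from \eqref{eq:tan} expresses $T_{ab}$ rationally through $T_{bc}$, $T_{ca}$ and the configuration. Fix $p_{bc},p_{ca}$ and move $p_{ab}$. If all curves are $C^k$, then $T_{ab}$ is a $C^k$ function of $p_{ab}$, so $H_{ab}$ is $C^{k+1}$. By \eqref{eq:tan}, the $\sigma_f$ can be chosen smooth too.

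\begin{proposition}\label{prop:I}
If all points of $M$ are of type {\rm(I)}, then {\rm(L)} holds.
\end{proposition}

\begin{proof}
Rescale the forms so that $\sigma_f=1$. Then $df=\omega+\psi_ff$ for scalar $1$-forms $\psi_f$, and $d(f-g)=\psi_ff-\psi_gg$. Where $\theta_{fg}=0$, the line $T_{fg}=f-g$ is stationary, so $\psi_f=\psi_g$ there. By \eqref{eq:tri}, all $\psi_f$ coincide. Hence the differences $f-g$ are constant up to a common factor. Take for $h_f$ the value of $f$ at one point of $M$.
\end{proof}

\subsection{Six quartics}

We now work near a point of type (II), shrinking the neighbourhood when necessary.

\begin{lemma}\label{lem:quartic}
There are constant quartic forms $\Phi_f$ and a non-vanishing function $\rho$ on $M$ such that:
\begin{enumerate}
\item $\Phi_f=\rho\,\sigma_fBC$ on $f$ for $f=a,a'$, and cyclically for the other lines;
\item $d\Phi_f+d\Phi_g=0$ at every point of $H_{fg}$.
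\end{enumerate}
\end{lemma}

\begin{proof}
Choose general affine coordinates $(x,y)$ and dehomogenize all forms. Write the line $a$ as $x=uy+v$. The ordinates $y_1,\dots,y_4$ of its four points are functions of $(u,v)$. If $k_j$ is the slope of the $j$-th curve, then
$$\partial_vy_j=\frac{k_j}{1-k_ju},\qquad \partial_uy_j=y_j\,\partial_vy_j.$$
Put $N_a=\prod(y-y_j)$ and $\beta_a=(\sum\partial_vy_j)\,du$. Then
\begin{equation}\label{eq:shock}
(\partial_u-y\partial_v)N_a=\Bigl(\sum\partial_vy_j\Bigr)N_a.
\end{equation}
Let $p=p_{ab}$ have ordinate $y_1$. The covector at $p$ which vanishes on $T_{ab}$ and restricts to $dN_a$ on $a$ is
$$n_a=\prod_{j\ne1}(y_1-y_j)\cdot\frac{dy-k_1dx}{1-k_1u}.$$
When $p$ is fixed, $a$ moves along the vector field $\partial_u-y_1\partial_v$. The logarithmic derivative of $y_1-y_j$ along it is $\partial_vy_j$, and that of $(1-k_1u)^{-1}$ is $\partial_vy_1$. Hence
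\begin{equation}\label{eq:leaf}
dn_a=\beta_an_a\quad\text{along the leaves }\theta_{ab}=0.
\end{equation}

Define $\kappa_a$ by $BC|_a=\kappa_aN_a$, and introduce the same objects for all six lines. With $T_{ab}$ normalized as in \eqref{eq:tan}, restriction to $a$ and to $b$ shows that
$$\kappa_an_a=-\sigma_bC(p)\,dT_{ab},\qquad \kappa_bn_b=\sigma_aC(p)\,dT_{ab},$$
where $dT_{ab}$ is the differential in $(x,y)$. Thus
\begin{equation}\label{eq:opp}
\kappa_a\sigma_an_a=-\kappa_b\sigma_bn_b,
\end{equation}
and similarly for every edge.

By \eqref{eq:leaf}, \eqref{eq:opp} and \eqref{eq:tri}, the six forms $\beta_f+d\log(\kappa_f\sigma_f)$ are equal to one form $\psi$. Now $d\psi=d\beta_a$ is a multiple of $\theta_{ab}\wedge\theta_{ac}$, and $d\psi=d\beta_b$ is a multiple of $\theta_{ab}\wedge\theta_{bc}$. Therefore $d\psi=0$. This is the Reiss relation, for all six lines at once.

Write $\psi=-d\log\rho$ and $\phi_f=\rho\kappa_f\sigma_f$, so that $d\log\phi_f=-\beta_f$. Then $\phi_a$ is a function of $(u,v)$. By \eqref{eq:shock}, the polynomial $\Psi=\phi_aN_a=\sum_{j=0}^4\Psi_j(u,v)y^j$ satisfies $\partial_u\Psi=y\,\partial_v\Psi$. This gives $\partial_v\Psi_4=0$ and $\partial_v\Psi_{j-1}=\partial_u\Psi_j$, whence $\partial_v^{5-j}\Psi_j=0$. So for fixed $u=u_0$, the function $\Phi_a(x,y)=\Psi(u_0,x-u_0y,y)$ is a polynomial of degree at most $4$.

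Both $\Psi$ and $\Phi_a(uy+v,y)$ solve the same first order equation and agree at $u=u_0$, so they are equal. This proves (1). In particular, $\Phi_a$ vanishes on the four curves of $a$, and $d\Phi_a=\phi_an_a$ at $p$. So (2) follows from \eqref{eq:opp}.
\end{proof}

\begin{lemma}\label{lem:comp}
Each $H_{fg}$ is straight, or lies on an irreducible conic together with the three parallel curves.
\end{lemma}

\begin{proof}
The quartic $\Phi_f$ has four simple zeros on $f$, so it is square-free. Moreover, a factor of degree $k$ vanishes on exactly $k$ of the four curves of $f$. Let $\Gamma_{fg}$ be the irreducible factor vanishing on $H_{fg}$. It divides both $\Phi_f$ and $\Phi_g$, and its square divides $\Phi_f+\Phi_g$ by Lemma \ref{lem:quartic}(2).

Suppose that $\Gamma=\Gamma_{ab}=\Gamma_{ac}$ has degree at least $2$. The quartic $\Phi_b-\Phi_c$ is divisible by $\Gamma^2$ and by $\Gamma_{bc}$. So either it is zero, or it is a constant multiple of $\Gamma^2$ and $\Gamma_{bc}=\Gamma$. In both cases $\Gamma_{bc}^2$ divides $\Phi_b-\Phi_c$ as well as $\Phi_b+\Phi_c$. Then it divides $\Phi_b$, a contradiction.

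Thus a non-linear factor never contains the curves of two edges with a common vertex. So it is a conic containing two opposite edges of a face. Passing from face to face, it contains all four parallel edges.
\end{proof}

\begin{proposition}\label{prop:II}
Near a point of type {\rm(II)}, condition {\rm(Q)} holds.
\end{proposition}

\begin{proof}
\emph{Case 1: some curve is not straight.} Say the four curves parallel to $ab$ lie on an irreducible conic $\Gamma$. It passes through the four common points of $A$ and $B$, so $\Gamma=\alpha A-\beta B$ with $\alpha\beta\ne0$. Comparing its tangents with \eqref{eq:tan} gives $\sigma_a=\sigma_{a'}$ and $\sigma_b=\sigma_{b'}$.

Write $\Phi_f=\Gamma K_f$ for $f=a,a',b,b'$. For adjacent $f,g$ among these, $K_f+K_g$ is a multiple of $\Gamma$. Hence so is $K_a-K_{a'}$. At $O_a$ we have $\Phi_a=\Phi_{a'}$ by Lemma \ref{lem:quartic}(1), while $\Gamma\ne0$. Therefore $K_a=K_{a'}$, and similarly $K_b=K_{b'}$. Now (Q) holds with $(Q_1,Q_2,Q_3)=(K_b,K_a,\Gamma)$.

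\emph{Case 2: all twelve curves are straight.} We first show that $\sigma_c=\sigma_{c'}$. Move along the curve in $M$ on which $c$ is fixed. Its velocity is $q=cl$, where the linear form $l$ vanishes at $O_a$ and $O_b$. For $f=a,a',b,b'$, the ratio $l/f'$ is constant on $f$. So $\delta f=\epsilon_fc$ on $f$, with $\epsilon_f=\sigma_fl/f'$. For adjacent $f,g$ among these four lines, \eqref{eq:tan} shows that $H_{fg}$ and $H_{fc}$ are the lines
$$\frac f{\epsilon_f}=\frac g{\epsilon_g}\qquad\text{and}\qquad \frac f{\epsilon_f}=\chi(p_{fc})\,c.$$
Here $\chi=c'/(\sigma_cl)$ is a fractional linear function on $c$.

Normalize $\epsilon_f=1$ at the initial point. The lines $f+tc$ pass through $p_{fc}$ and meet on the $H_{fg}$, so they describe our motion. With these representatives, $\epsilon_f=1$ for all $t$. Since $H_{fc}$ is a fixed line, $\chi_t=\chi_0+t$ at the four points $p_{fc}$, and hence on all of $c$. Differentiate this at $t=0$ and at the point $O_c$, where $c'=0$ and $l\ne0$. We get $\delta c'(O_c)=\sigma_cl(O_c)$. On the other hand, (II) gives $\delta c'=\sigma_{c'}l$ on $c'$. Thus $\sigma_c=\sigma_{c'}$.

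By symmetry $\sigma_f=\sigma_{f'}$ for all $f$, and we may rescale so that all $\sigma_f=1$. Then $dA-q$ vanishes on $a$ and on $a'$, so $dA=q+\psi_aA$. Likewise $dB=q+\psi_bB$ and $dC=q+\psi_cC$. By \eqref{eq:tan}, $T_{ab}$ is the polar of $p_{ab}$ with respect to $A-B$. It is stationary where $\theta_{ab}=0$, so $\psi_a=\psi_b$ there. As in \eqref{eq:tri}, we get $\psi_a=\psi_b=\psi_c$. Hence $B-C$, $C-A$, $A-B$ are constant up to a common factor, and they are the required forms.
\end{proof}

\subsection{Continuation}

The next lemma extends (Q) from an open subset to all of $M$. Together with Propositions \ref{prop:I} and \ref{prop:II}, it proves Theorem \ref{th:class} for $d=2$.

\begin{lemma}
Suppose that over a non-empty open subset of $M$, each $p_{fg}$ lies on a fixed line or irreducible conic $Z_{fg}$. Then this holds over all of $M$.
\end{lemma}

\begin{proof}
Only the real case needs a proof. Let $U$ be the open set of configurations for which every $H_{fg}$ coincides with $Z_{fg}$ near $p_{fg}$. If $U\ne M$, there is an open coordinate ball in $U$ with a boundary point $s\notin U$.

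By the proof of Lemma \ref{lem:types}, no two of the twelve forms $\theta_{fg}$ are proportional. So at most one of them is conormal to the sphere at $s$. For the other eleven edges, the image of the ball under $p_{fg}$ contains a neighbourhood of $p_{fg}(s)$ in $H_{fg}$. Thus $H_{fg}=Z_{fg}$ near these eleven points.

Start the construction at a vertex for which the remaining point is among the last three. The construction then uses only analytic curves, so that point is an analytic function of the three parameters. It lies on its curve $Z_{fg}$ for an open set of parameters, hence for all of them. So $s\in U$, a contradiction.
\end{proof}

\section{Necessity in higher dimensions}\label{sec:high}

Let $d\ge3$, and let $\Pi_0$ be the plane of the given configuration. For every plane $\Pi$ in a neighbourhood $\mathcal U$ of $\Pi_0$, the sections $H_{fg}\cap\Pi$ are 3D-consistent arcs. After shrinking $\mathcal U$ and the representatives $H_{fg}$, Section \ref{sec:plane} applies to the whole of each section. In particular, all sections are arcs of lines or conics.

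We use the following fact. If a function on a box is a polynomial of degree at most $k$ on every segment whose direction lies in an open cone, then it is locally a polynomial of degree at most $k$. Indeed, interpolation along a basis chosen in the cone shows that it is a polynomial. A leading homogeneous part of degree greater than $k$ would vanish on the cone.

\emph{Suppose first that all configurations in all planes near $\Pi_0$ are of type {\rm(I)}.} All sections are straight, so by the above fact each $H_{fg}$ is a hyperplane $l_{fg}=0$. By Proposition \ref{prop:I}, we can normalize $l_{fg}=-l_{gf}$ so that it restricts to $h_f-h_g$ on $\Pi_0$.

The three hyperplanes at a vertex have a common point in every plane near $\Pi_0$, so their forms are linearly dependent. Restriction to $\Pi_0$ shows that the relation is $l_{ab}+l_{bc}+l_{ca}=0$, and similarly at the other vertices. Thus $(l_{fg})$ is a cocycle on the surface of the octahedron dual to the cube. It is therefore a coboundary, which is (L).

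\emph{Otherwise, there are configurations of type {\rm(II)} in planes $\Pi_1$ arbitrarily close to $\Pi_0$.} Type (II) is an open condition, so (Q) holds in all planes near $\Pi_1$. Take a configuration in $\Pi_1$ close to the given one. Choose affine coordinates $(v,y)$ in which its line $a$ is the $y$-axis, and in which $H_{ab},H_{ab'}$ are graphs $y_1(v),y_2(v)$.

In each vertical plane near $\Pi_1$, the two arcs lie on a conic, whose equation must be
\begin{equation}\label{eq:Q3}
y^2-(y_1+y_2)\,y+y_1y_2=0.
\end{equation}
By the above fact, $y_1+y_2$ and $y_1y_2$ are polynomials in $v$ of degrees at most $1$ and $2$. So \eqref{eq:Q3} defines a quadric $Q_3$.

In any plane near $\Pi_1$, the arcs of $H_{ab}$ and $H_{ab'}$ lie on only one conic. Hence $Q_3$ also contains the arcs of $H_{a'b}$ and $H_{a'b'}$. We obtain $Q_1$ and $Q_2$ in the same way. Three independent quadratic forms remain independent on a general plane, since they are independent on three general points. So $Q_1,Q_2,Q_3$ are dependent.

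It remains to pass from $\Pi_1$ back to $\Pi_0$. Write each $H_{fg}$ as a graph over a fixed box, with the line $f$ of the given configuration vertical. Choose the axes of the box so that the vertical planes over segments parallel to them belong to $\mathcal U$. The graph is then analytic along each such segment. If $\Pi_1$ is close enough to $\Pi_0$, the corresponding $Q_i$ vanishes on the graph over an open sub-box. Extending along one axis after another, it vanishes over the whole box. This gives (Q), and completes the proof of Theorem \ref{th:class}. \qed

\section{Yang-Baxter maps}\label{sec:yb}

Take a configuration and transversal germs $H_{fg}$, not assumed to be consistent. Each face defines a local map: points on two adjacent edges of the face are sent to the points where their line meets the two opposite germs.

Choose a path of three edges of different directions, joining opposite vertices of the cube. It can be moved to the opposite path across three faces in two ways. The equality of the two compositions is the Yang-Baxter equation
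$$R_{23}\circ R_{13}\circ R_{12}=R_{12}\circ R_{13}\circ R_{23}.$$

\begin{corollary}
This equation holds near the given configuration if and only if {\rm(Q)} or {\rm(L)} holds. In particular, if it holds and one of the twelve germs is not contained in a hyperplane, then the maps are those of \cite[Theorem 6.2]{DR12} for three quadrics of a pencil, possibly singular.
\end{corollary}

\begin{proof}
The equation says that every nearby triple on the path extends to a configuration with $p_{fg}\in H_{fg}$. A configuration is recovered in a $C^1$ way both from a triple on the path and from a triple at a vertex. Both kinds of triples depend on $3(d-1)$ parameters. So the equation is equivalent to 3D-consistency, and Theorem \ref{th:class} applies.
\end{proof}

\begin{corollary}
Let $m\ge3$. Suppose that germs on the edges of $\mathbf Z^m$ are 3D-consistent on every elementary cube, and that none is contained in a hyperplane. Then all of them lie on quadrics of one pencil, and the quadric on the edge $(\n,\n+\e_i)$ depends only on $i$ and $n_i$.
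\end{corollary}

\begin{proof}
Condition (Q) holds on each cube, and each germ lies on a unique quadric. So opposite edges of a quadrilateral carry the same quadric. Two cubes with a common face share two distinct quadrics, and hence the pencil.
\end{proof}

\begin{remark}
Theorem \ref{th:class} requires closure for all triples. By Theorem \ref{th:star} and Example \ref{ex:simson}, this cannot be weakened to triples with collinear touching points. We do not know whether the mirrors $\Q_{fg}$ and their degenerations exhaust the curved solutions of that weaker problem.
\end{remark}

\end{document}
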